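# Three friends and two coalitions: the hardness boundary for core verification with friends and enemies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Csáji, Roy and Simola proved that verifying core or strict core stability under friend-oriented preferences is coNP-complete on planar friendship graphs of degree four. They left open the symmetric case with three friends per agent. We prove that this case is coNP-complete even for planar graphs and partitions into two coalitions. For directed friendships, we prove hardness on planar graphs of total degree three with one feedback arc. All these constants are optimal unless P = NP. We obtain a complete classification by degree, feedback arc number and number of coalitions. We also show that the optimal running time on planar graphs is $2^{\Theta(\sqrt n)}$ under the Exponential Time Hypothesis.

## 1. Introduction

A *friends-and-enemies game* [2] is given by a loopless digraph $G$ on $n$ agents. An agent's out-neighbours are her friends, and all other agents are her enemies. For $v\in S$, let $d_S(v)$ be the number of friends of $v$ in $S$. Under friend-oriented preferences, $v$ prefers $S$ to $S'$ if $d_S(v)>d_{S'}(v)$, or if these numbers are equal and $|S|<|S'|$. She is indifferent if both the numbers and the sizes agree.

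Let $\Pi$ be a partition of the agents into coalitions, and let $\Pi(v)$ be the coalition containing $v$. A nonempty set $S$ *strictly blocks* $\Pi$ if every $v\in S$ prefers $S$ to $\Pi(v)$. It *weakly blocks* $\Pi$ if no member is worse off in $S$ and some member is better off. The problem **CoreV** asks whether no set strictly blocks a given $\Pi$. The problem **StrictCoreV** asks whether no set weakly blocks it. Both are in coNP.

We use four parameters:

- $\Delta$, the maximum of in-degree plus out-degree;
- $f$, the minimum number of arcs whose deletion makes $G$ acyclic;
- $p$, the number of coalitions in $\Pi$;
- $d$, the maximum number of friends of an agent when friendships are symmetric, so that $\Delta=2d$.

The paper [1] defines $\Delta$ by counting distinct neighbours, but its symmetric results count each mutual friendship twice, as we do. In all our hard instances every agent has at most three distinct neighbours, so our degree bounds are optimal under either convention.

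### Previous results

Woeginger [10] asked for the complexity of CoreV. Chen, Csáji, Roy and Simola [1] proved that both problems are coNP-complete in each of the following cases:

- planar graphs with $\Delta=4$ (their main result, Theorem 1);
- symmetric planar graphs with $d=4$ (Theorem 2);
- $f=1$ with unbounded degree, and $f=2$ with $\Delta=5$, both without planarity (Theorems 4 and 5).

All these reductions use an unbounded number of coalitions. Proposition 2 of [1] gives polynomial algorithms for $f=0$, for $\Delta\le2$, and for symmetric graphs with $d\le2$.

The conclusion of [1] poses the symmetric case $d=3$, that is, $\Delta=6$, as an open problem. It also announces without proof that CoreV is hard for $\Delta=3$ and $f=1$. That announcement covers neither planarity nor StrictCoreV.

To my knowledge these are the best previous results for this model. The later hardness results in [5, 8] concern general additive preferences and altruistic preferences.

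### New results

**Theorem 1.** For every fixed $g$, CoreV and StrictCoreV are coNP-complete even when all of the following hold: friendships are symmetric, every agent has at most **three** friends, the friendship graph is planar and bipartite with girth at least $g$, and $\Pi$ has **two** coalitions.

**Theorem 2.** Both problems are coNP-complete on **planar** digraphs with $\Delta=3$, $f=1$ and no mutual friendships.

**Theorem 3 (classification).** Regard $d,\Delta,f,p$ as fixed upper bounds, each possibly infinite. The following holds for both problems.

1. For symmetric friendships, the problem is coNP-complete if $d\ge3$ and $p\ge2$. Otherwise it is in P.
2. For arbitrary friendships, it is coNP-complete if $\Delta\ge3$ and either ($f\ge1$ and $p=\infty$) or ($f\ge2$ and $p\ge2$). Otherwise it is in P.

**Theorem 4 (running time).** On planar friendship graphs of arbitrary degree, both problems can be solved in time $2^{O(\sqrt n)}$. Under the Exponential Time Hypothesis (ETH), neither can be solved in time $2^{o(\sqrt n)}$, even on the instances of Theorem 1 or on those of Theorem 2.

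### Closed sets

Write $\delta(v)=d_{\Pi(v)}(v)$. Call a nonempty set $S$ *closed* if $d_S(v)\ge\delta(v)$ for all $v\in S$. Three facts follow directly from the definitions.

- **(F1)** Every weakly blocking set is closed and is not a coalition of $\Pi$.
- **(F2)** If a weakly blocking set $S$ contains an agent $v$ whose friends all lie in $\Pi(v)$, then $|S|\le|\Pi(v)|$.
- **(F3)** A closed set smaller than every coalition of $\Pi$ strictly blocks $\Pi$.

The idea of using (F2) to impose a size budget comes from [1]. In our reductions, one coalition of $\Pi$ encodes a vertex cover, and blocking sets correspond to cheaper covers.

## 2. A planar source problem

**Lemma 5.** There are a constant $D$ and a polynomial-time algorithm that turns a 3-CNF formula $\varphi$ of size $N$ into

- a connected plane graph $H$ with $O(N^2)$ vertices and maximum degree at most $D$,
- weights $w:V(H)\to\{1,\dots,D\}$, and
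- a vertex cover $C\ne V(H)$,

with the following properties.

1. $H[C]$ is a tree with at least one edge.
2. If $\varphi$ is unsatisfiable, $C$ is the unique minimum-weight vertex cover.
3. If $\varphi$ is satisfiable, $C$ is not a minimum-weight vertex cover.

*Proof.* We may assume that $\varphi$ has at least two variables and is false on the all-zero assignment.

**Step 1: a planar circuit.** Build a circuit of $O(N)$ NOT gates and binary NOR gates, with one input node per variable and two designated gates. The gate $z_{\rm sat}$ computes $\varphi$. The gate $z_0$ is true exactly on the all-zero input. Using double negations, we ensure that fan-out is bounded and that the two inputs of each NOR gate are distinct nodes.

Draw the circuit with all wires going upward and with $O(N^2)$ crossings. Replace each crossing by the standard crossover (cf. [4, 7]). It computes $c=(x\equiv y)$, then $(x\equiv c)=y$ on the left and $(c\equiv y)=x$ on the right. Each equivalence has the upward planar implementation

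$$\mathrm{NOR}\bigl(\mathrm{NOR}(x,e),\mathrm{NOR}(e,y)\bigr),\qquad e=\mathrm{NOR}(x,y).$$

We obtain a connected upward plane circuit of size $O(N^2)$ and bounded degree. The two input wires of each NOR gate are consecutive around that gate.

**Step 2: independent sets.** We use the NOT and NOR gadgets of Stastny, Büchler and Lang [9]. Start with the underlying graph of the circuit. For each gate $z=\mathrm{NOR}(x,y)$, add a path $x,a,b,y$ with new vertices $a,b$, drawn alongside the path $x,z,y$. The resulting graph $H_1$ is plane. Assign local weights as follows.

- For a gate $z=\neg x$, give $x$ and $z$ weight 1. An independent set attains the local maximum 1 exactly when it contains one of them.
- For a NOR gate, give $x,a$ weight 2 and $b,y,z$ weight 1. The maximum weight of an independent set in this 5-cycle is 3. It is attained exactly by $\{x,b\}$, $\{x,y\}$, $\{a,y\}$ and $\{a,z\}$, one set for each row of the NOR truth table.

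Thus the independent sets attaining all local maxima are in bijection with the input assignments. Let $\Lambda$ be the sum of the local maxima. Give each vertex three times the sum of its local weights. Then add 2 to the weight of $z_{\rm sat}$ and 1 to the weight of $z_0$.

The all-zero assignment now has weight $3\Lambda+1$. Satisfying assignments have weight $3\Lambda+2$, and all other assignments have weight $3\Lambda$. An independent set that misses a local maximum has weight at most $3(\Lambda-1)+3=3\Lambda$.

Let $C_1$ be the complement of the independent set of the all-zero assignment. Then $(H_1,C_1)$ has properties 2 and 3.

**Step 3: making the cover induce a forest.** Let $M$ be a constant larger than every current weight. Replace each edge $uv$ inside $C_1$ by a path $u,a,b,v$. Give $a$ weight $M$ and $b$ weight $M+1$, and increase the weight of $v$ by 1. We charge this increase to the path.

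Suppose the set $K$ of chosen old vertices is fixed. The unique cheapest way to cover the path is as follows.

| Case | New vertices chosen | Charge |
|---|---|---|
| $v\in K$ | $a$ | $M+1$ |
| $v\notin K$, $u\in K$ | $b$ | $M+1$ |
| $u,v\notin K$ | $a,b$ | $2M+1$ |

The last case never occurs in a minimum cover, since adding $u$ costs less than $M$ and saves at least $M$. Hence every minimum cover of the new graph $H_2$ is the unique cheapest extension of a cover of $H_1$. Extension adds the same amount to the weight of every cover of $H_1$.

The extension $C_2$ of $C_1$ therefore has properties 2 and 3. The only edges inside $C_2$ are the edges $ua$, so $H_2[C_2]$ is a forest.

**Step 4: connecting the forest.** For each $y\notin C_2$ and each two consecutive edges $yx,yx'$ around $y$, draw a candidate link from $x$ to $x'$ alongside the path $x,y,x'$. Both $x$ and $x'$ lie in $C_2$. Each side of an edge is used by at most one link, so the links do not cross and degrees remain bounded. Since $H_2$ is connected, some of these links extend $H_2[C_2]$ to a spanning tree on $C_2$.

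Replace each chosen link by a path $x,s,s',x'$, and add a vertex $s''$ adjacent to $s$ and $s'$. Give $s,s',s''$ weights $1,1,2$. Every cover contains two vertices of this triangle. The pair $\{s,s'\}$ is the unique cheapest choice, and it covers all five new edges.

Call the resulting graph $H$, and let $C$ be $C_2$ together with all these pairs. Properties 2 and 3 are preserved, and $H[C]$ is a tree. Since $H$ contains a cycle, $|C|\ge2$. All degrees and weights are bounded by a constant $D$. ∎

### The tour

Call a word *noncrossing* if it has no subsequence $u,v,u,v$ with $u\ne v$. We will use the following drawing fact.

> **(D)** If points on a line are labelled by a noncrossing word, then the semicircles on one side of the line that join consecutive occurrences of the same letter do not cross.

Let $T=H[C]$. Walk once around the boundary $\Gamma$ of a thin neighbourhood of $T$. This simple closed curve runs along each edge of $T$ twice. Every other edge has exactly one end in $T$, and $\Gamma$ crosses it once.

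Record the walk as a sequence $x_0,x_1,\dots,x_m=x_0$ of vertices of $C$, where $m=O(N^2)$. Each step $i\in\{1,\dots,m\}$ is of one of two kinds.

- In a **tree step**, the walk runs along the edge $x_{i-1}x_i$ of $T$.
- In a **cross step**, $x_{i-1}=x_i$, and the walk crosses an edge $x_iy_i$ with $y_i\notin C$.

Choose the starting point so that step 1 is a cross step.

The word $x_0\cdots x_m$ is noncrossing, because a pattern $u,v,u,v$ would traverse some edge of $T$ three times. The word formed by the $y_i$ is also noncrossing, because the vertices outside $C$ are joined to their crossing points by disjoint stars lying on one side of $\Gamma$.

## 3. Three friends and two coalitions

We prove Theorem 1. We may assume that $g$ is positive and even. Take $(H,w,C)$ and its tour from Section 2.

### 3.1 Blocks and checks

The friendship graph consists of *blocks* and *checks*. A block is a path, designated either *upper* or *lower*.

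A check $(P,P'\mid Q,Q')$ involves upper blocks $P,P'$ and lower blocks $Q,Q'$, with repetitions allowed. It consists of an upper vertex $u$ and a lower vertex $v$, joined by an edge. The vertex $u$ is also joined to one vertex of $P$ and one of $P'$. Likewise, $v$ is joined to one vertex of $Q$ and one of $Q'$. These block vertices are called *ports*. Each occurrence of a block in a check uses its own port. The maximum degree is therefore three.

Let $A$ consist of all upper blocks and upper check vertices, and let $B$ consist of all lower ones. Set $\Pi=\{A,B\}$. A block vertex has all her friends in her own coalition, and a check vertex has $\delta=2$.

**Lemma 6.** The closed sets are exactly the sets obtained as follows. Select a nonempty family of blocks such that no check has exactly one of its four entries selected, counting repetitions. Take the selected blocks together with all check vertices adjacent to them.

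*Proof.* A closed set containing a block vertex contains the whole block and all adjacent check vertices. A check vertex in a closed set has at least two of her three neighbours in the set, so at least one of her ports is in it. Thus a closed set consists of a nonempty family of blocks and the adjacent check vertices.

In a set of this form, a check vertex that is present has fewer than two friends exactly when one of her two ports is selected and neither port on the other side is. ∎

The "not exactly one" condition is the one that defines stopping sets in coding theory.

### 3.2 The construction

Create the following blocks.

- For each $v\in V(H)$, a block also called $v$. It is upper if $v\in C$ and lower otherwise.
- For each step $i$, a lower block $r_i$. Put $r_0=r_m$.
- For each tree step $i$, an upper block $t_i$ and lower blocks $b_i,h_i$.

For a cross step, let $b_i$ denote the block $y_i$.

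A tree step $i$ creates the following five checks. A cross step creates only (1) and (5).

$$
\begin{array}{ll}
(1)&(x_{i-1},x_{i-1}\mid r_{i-1},b_i)\\
(2)&(x_{i-1},x_i\mid b_i,h_i)\\
(3)&(t_i,t_i\mid h_i,b_i)\\
(4)&(t_i,x_i\mid b_i,b_i)\\
(5)&(x_i,x_i\mid b_i,r_i)
\end{array}
$$

Order the checks by step, and within a step as listed. Place the ports of each block along its path in order of occurrence, with consecutive ports at distance $g$. A block has at most $7D$ ports, so $\ell_0=7Dg$ vertices suffice. Surplus vertices form a tail after the last port.

The blocks $r_i$, $t_i$, and $b_i$ for tree steps, have exactly $\ell_0$ vertices. The sizes of the other blocks are fixed in Section 3.3.

**Planarity.** Draw the edges of the checks vertically across a horizontal line, from left to right. Put their upper ports in a row above and their lower ports in a row below.

The word of upper ports arises from $x_0\cdots x_m$ by repeating letters and inserting runs $t_it_it_i$. The word of lower ports arises from the word of the $y_i$ by repeating letters, inserting the words $r_ir_i$ and $b_ib_ih_ih_ib_ib_ib_ib_i$ on new letters, and putting $r_0$ at both ends. Both words are noncrossing. By (D), the block paths can be drawn without crossings.

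**Bipartiteness and girth.** Colour the upper ports and lower check vertices 0, and colour the lower ports and upper check vertices 1. Since $g$ is even, this extends to a proper 2-colouring. Every cycle enters some block at one port and leaves at another, so its length is at least $g$.

### 3.3 The smallest closed sets

In formulas, the name of a block also denotes its 0/1 indicator of being selected.

**Lemma 7.** Every closed set satisfies, for all $i$,

$$x_{i-1}\lor b_i,\qquad x_i\lor b_i,\qquad x_i\lor r_i.$$

*Proof.* Suppose $x_i=b_i=0$ in a tree step. Check (4) gives $t_i=0$. Check (3) then gives $h_i=0$, and check (2) gives $x_{i-1}=0$. So each of $x_{i-1}$, $t_i$ and $h_i$ implies $x_i\lor b_i$.

It follows that, in every step,

$$x_{i-1}\lor r_{i-1}\ \Longrightarrow\ x_{i-1}\lor b_i\ \Longrightarrow\ x_i\lor b_i\ \Longrightarrow\ x_i\lor r_i.$$

The first and last implications come from checks (1) and (5). The middle one was just proved for tree steps and is trivial for cross steps.

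These implications form one cycle around the tour. Any selected block makes one of the disjunctions true, so all of them are true. ∎

For a vertex cover $K$ of $H$, define a set $S(K)$ as in Lemma 6. Select the block of $v\in V(H)$ exactly when $v\in K$, and put $r_i=1-x_i$. In each tree step, put

$$t_i=1,\qquad h_i=0,\qquad b_i=2-x_{i-1}-x_i.$$

Since $K$ is a cover, $b_i\in\{0,1\}$, and in every step $b_i=1$ whenever $x_{i-1}=0$ or $x_i=0$. Every check therefore has at least two selected entries, so $S(K)$ is closed. For $K=C$, exactly the upper blocks are selected, so

$$S(C)=A.$$

We now compute $|S(K)|$. Check (1) contributes $x_{i-1}+b_i$ vertices, because $r_{i-1}\le b_i$. Similarly, check (5) contributes $x_i+b_i$. Each of the checks (2), (3) and (4) contributes $1+b_i$. Writing $\ell_v$ for the size of the block of $v\in V(H)$, we get

$$|S(K)|=\sum_{v\in K}\ell_v+\sum_{i=1}^m(\ell_0r_i+x_{i-1}+x_i+2b_i)+(\ell_0+3)\sum_{\text{tree steps }i}(1+b_i).$$

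Every $r_i$ and $b_i$ is an affine function of the indicator vector of $K$. Hence

$$|S(K)|=c+\sum_{v\in K}(\ell_v+a_v),$$

where the integers $c$ and $a_v$ do not depend on $K$ or on the sizes $\ell_v$. Each vertex takes part in at most $2D$ steps, so $|a_v|\le a$ for a constant $a$.

Put $W=\ell_0+a$ and $\ell_v=Ww(v)-a_v$. Then $\ell_v\ge\ell_0$, and

$$|S(K)|=c+W\,w(K).\tag{6}$$

Finally, let $L$ be the largest block size fixed so far. Give each block $h_i$ exactly $6L+1$ vertices. All blocks have bounded size, so $n=O(N^2)$.

**Lemma 8.** Every closed set of minimum size equals $S(K)$ for some vertex cover $K$.

*Proof.* Let $S$ be closed, and let $K_0$ be the set of vertices of $H$ whose blocks lie in $S$. Let $J$ be the set of tree steps with $h_i=1$. Put

$$K=K_0\cup\{x_{i-1},x_i:i\in J\}.$$

By Lemma 7, $K_0$ covers the edge of every cross step.

Consider a tree step $i\notin J$. If $x_{i-1}=x_i=0$, then Lemma 7 gives $b_i=1$, which violates check (2). So $K_0$ covers the edge of this step. Moreover $t_i=1$. If $b_i=1$, this follows from check (3). If $b_i=0$, then $x_i=1$ by Lemma 7, and it follows from check (4).

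Thus $K$ is a vertex cover. Since $K\supseteq K_0$, Lemma 7 shows that every $r_i$ and every tree-step $b_i$ selected in $S(K)$ is also selected in $S$. So the blocks of $S(K)$ missing from $S$ are among $x_{i-1},x_i,t_i$ with $i\in J$. Each of these has at most $L$ vertices and at most $L$ adjacent check vertices. On the other hand, $S(K)$ contains no block $h_i$. Therefore

$$|S(K)\setminus S|\le6L|J|,\qquad |S\setminus S(K)|\ge(6L+1)|J|.$$

If $J\ne\emptyset$, then $|S(K)|<|S|$. If $J=\emptyset$, then $S(K)\subseteq S$. ∎

### 3.4 Correctness

Suppose $\varphi$ is satisfiable, and let $S$ be a closed set of minimum size. By Lemma 5 and (6), $|S|<|A|$. The set $B$ is closed and contains a block $h_i$, so by Lemma 8 it is not of minimum size. Hence $|S|<|B|$ as well. By (F3), $S$ strictly blocks $\Pi$.

Suppose $\varphi$ is unsatisfiable. By Lemmas 5 and 8 and (6), $A$ is the unique smallest closed set. Assume that $S$ weakly blocks $\Pi$. Then $S$ is closed, and there are two cases.

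- If $S$ meets $A$, it contains a vertex of an upper block. By (F2), $|S|\le|A|$, so $S=A$.
- If $S\subseteq B$, then all $x_i=0$. Lemma 7 gives $r_i=b_i=1$ for all $i$, and check (2) gives $h_i=1$ for all tree steps. Every lower block is selected, so $S=B$.

Both cases contradict (F1).

Thus $\Pi$ has a strictly blocking set if $\varphi$ is satisfiable, and has no weakly blocking set otherwise. This proves Theorem 1 for both problems. ∎

## 4. Planar graphs with one feedback arc

We prove Theorem 2, again starting from $(H,w,C)$ and its tour.

### 4.1 A weighted AND/OR graph

We first build a digraph $F$ with positive node weights. Every node has one or two successors, and each node with two successors is labelled AND or OR. A *solution* is a nonempty node set that contains at least one successor of each member, and both successors of each member labelled AND. Weights are 1 unless stated otherwise.

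A *gate* $\langle\alpha,\beta\rangle$ is an OR node with two private successors, called its *branches*. The first branch has weight 1 and an arc to $\alpha$. The second has weight $D+1$ and an arc to $\beta$. An arc to a gate means an arc to its OR node.

For each vertex $v$ of degree $k$ in $H$, create a *chain* $v^1\to\dots\to v^k$. The weight $\omega_v$ of its last node will be fixed below.

Call a tree step $i$ *downward* if it visits $x_i$ for the first time. Each edge of $H$ belongs to exactly one downward step or cross step, and each such step receives a module. The $j$-th of these modules that involves $v$ uses the chain node $v^j$. Within a module, we write this node as $\hat v$.

- **Tree module**, for a downward step $i$. It has one AND node, which is both its entry and its exit. This node has an arc to a gate $\langle\hat x_i,\hat x_{i-1}\rangle$.
- **Cross module**, for a cross step $i$. Its entry is an AND node with arcs to a gate $\langle\hat x_i,P\rangle$ and to a second AND node. The second AND node has arcs to gates $\langle P,Q\rangle$ and $\langle\hat y_i,Q\rangle$. Here $P,Q$ are new nodes of weight $2D+1$. Each has an arc to the exit of the module, which is another new node.
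- **End module**, for each $v\in V(H)$. It is a single node $e_v$, serving as entry and exit. It receives an arc from the last node of the chain of $v$.

Order the modules as follows. For $i=1,\dots,m$, list the module of step $i$, if there is one. Then list $e_v$ for each $v$ whose last occurrence as $x_j$ or $y_j$ is at $j=i$. Join the exit of each module to the entry of the next. Finally, add a *return arc* from the last module, which is an end module, to the first entry.

Every node has in-degree one or two. We will use the following property.

> **(★)** For every $v$, the node $v^1$ is the target of a first branch.

Indeed, the first module involving $x_0$ or a vertex outside $C$ is a cross module. For any other vertex $v$, it is the module of the downward step into $v$.

**One feedback arc.** All modules using the chain of $v$ precede $e_v$. List the modules in order, each in a topological order, and put the chain of $v$ just before $e_v$. Every arc except the return arc then points forward.

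**Planarity.** Draw the modules in boxes from left to right. In a cross module, stack the three gates so that their six branches lead, from top to bottom, to

$$\hat x_i,\ P,\ P,\ Q,\ Q,\ \hat y_i.$$

Put $\hat x_i$ on the top side of the box and $\hat y_i$ on the bottom side. In a tree module, put $\hat x_{i-1},\hat x_i$ on the top side, in this order. Let the arc from the chain of $v$ to $e_v$ enter its box from the top if $v\in C$, and from the bottom otherwise. There are no crossings inside the boxes.

The words along the top and bottom arise from the two noncrossing words of the tour by deleting and repeating letters. By (D), the arcs leaving chain nodes can be drawn without crossings. Draw the return arc around the entire picture.

### 4.2 Minimum solutions

Call the set of all AND nodes, OR nodes and exits the *spine*. Every solution contains a directed cycle, and hence both ends of the return arc. A solution containing the entry of a module contains all its spine nodes and the next entry. In a cross module, this holds because the middle gate forces $P$ or $Q$, and hence the exit. So every solution contains the spine.

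Let $S$ be a minimum-weight solution. Let $K$ be the set of vertices whose last chain node is in $S$. If $v\notin K$, then $S$ contains no node of the chain of $v$.

If $v\in K$, then $S$ contains the whole chain. Otherwise $v^1\notin S$, so the gate given by (★) uses its second branch. Replace that branch by the first one, and add the at most $D-1$ missing chain nodes. The result is a solution, and the weight changes by at most $-(D+1)+1+(D-1)<0$. This is a contradiction.

Once $K$ is fixed, the branches and the nodes $P,Q$ can be optimized separately in each module. Below, square brackets denote indicators.

A tree module is feasible exactly when $K$ covers its edge. It then has a unique cheapest completion, of weight $1+D[x_i\notin K]$.

A cross module is always feasible. Its unique cheapest completion is given in the following table. The second column lists the branch used in $\langle\hat x_i,P\rangle$, $\langle P,Q\rangle$ and $\langle\hat y_i,Q\rangle$, in this order.

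| Ends in $K$ | Branches | Other nodes | Weight |
|---|---|---|---|
| both | 1, 1, 1 | $P$ | $2D+4$ |
| only $y_i$ | 2, 1, 1 | $P$ | $3D+4$ |
| only $x_i$ | 1, 2, 2 | $Q$ | $4D+4$ |
| neither | 2, 1, 2 | $P,Q$ | $6D+5$ |

In all four cases the weight equals

$$2D+4+D[x_i\notin K]+2D[y_i\notin K]+(D+1)[x_i,y_i\notin K].$$

For any $K$ covering the edges of $T$, let $S^*(K)$ be the solution consisting of the spine, the chains of $K$, and these completions. Let $u(K)$ be the number of edges of $H$ not covered by $K$. The weight of $S^*(K)$ is

$$c+\sum_{v\in K}(\deg v-1+\omega_v)+\sum_{v\notin K}\mu_v+(D+1)u(K).$$

Here $c$ and the $\mu_v$ do not depend on $K$. We have $\mu_v\le2D^2$, and (★) gives $\mu_v\ge D$.

Set $\omega_v=w(v)+\mu_v-(\deg v-1)$. This is a bounded positive integer, and the weight of $S^*(K)$ becomes

$$c'+w(K)+(D+1)u(K)$$

for some $c'$ independent of $K$. Adding an end of an uncovered edge to $K$ costs at most $D$ and saves at least $D+1$. Consequently, **the minimum-weight solutions are exactly the sets $S^*(K)$ with $K$ a minimum-weight vertex cover.**

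### 4.3 The game

Obtain $G$ from $F$ by replacing each node of weight $k$ by a directed path on $2k$ agents. Incoming arcs enter the first agent. Outgoing arcs leave the last agent, who inherits the label AND or OR. Then $G$ is planar, has no mutual friendships, and satisfies $\Delta=3$, $f=1$ and $n=O(N^2)$.

Define solutions of $G$ as for $F$. In a smallest solution, every agent has an in-neighbour in the solution, since otherwise she could be deleted. A smallest solution is therefore a union of whole paths, and it corresponds to a minimum-weight solution of $F$.

Let $A$ be the set of agents corresponding to $S^*(C)$. By Lemma 5:

> **(†)** If $\varphi$ is unsatisfiable, $A$ is the unique smallest solution of $G$. If $\varphi$ is satisfiable, there is a smaller solution.

Let $\Pi$ consist of $A$ and singletons. All AND and OR agents lie in $A$, and $A$ uses exactly one branch of each gate. Thus $\delta=2$ for AND agents, and $\delta=1$ for all other members of $A$.

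If $\varphi$ is satisfiable, take a solution smaller than $A$. Its members from $A$ have at least as many friends as before, in a smaller coalition. Its other members gain a friend. So it strictly blocks $\Pi$.

Suppose $\varphi$ is unsatisfiable and $S$ weakly blocks $\Pi$. A member of $S\setminus A$ is not alone in $S$, by (F1), so she needs a friend in $S$. Since $S$ is also closed, it is a solution. It therefore contains the tail of the return arc. This agent and her only friend both lie in $A$, so (F2) gives $|S|\le|A|$. By (†), $S=A$, contradicting (F1). This proves Theorem 2. ∎

## 5. The classification

One more hardness result is needed. We do not claim planarity for it.

**Proposition 9.** Both problems are coNP-complete for $\Delta=3$, $f\le2$ and $p=2$.

*Proof.* Take $G$ and $A$ from Section 4.3, and let $Z=V(G)\setminus A$. The graph $G[Z]$ is acyclic, and every agent of $Z$ has exactly one friend.

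Let $Z_{\rm in}$ consist of the first agents of the branches not used by $A$. These are exactly the heads of the arcs from $A$ to $Z$. Let $Z_{\rm out}$ consist of the agents of $Z$ whose friend is in $A$. These are last agents of their paths. The two sets are disjoint, and their members have total degree two. By acyclicity, every agent of $Z$ lies on a path in $G[Z]$ from $Z_{\rm in}$ to $Z_{\rm out}$.

Add a directed path $R$ with three consecutive parts $R_1,R_2,R_3$, of sizes $|Z_{\rm out}|$, $|A|+1$ and $|Z_{\rm in}|$. Add a perfect matching directed from $Z_{\rm out}$ to $R_1$, and one directed from $R_3$ to $Z_{\rm in}$. Put $B=Z\cup R$ and $\Pi=\{A,B\}$.

We still have $\Delta=3$. Deleting the return arc and one arc inside $R_2$ makes the graph acyclic. The set $B$ induces a strongly connected graph, and $\delta=1$ on $Z$.

If $\varphi$ is satisfiable, a solution of $G$ smaller than $A$ is closed. Since $|A|<|B|$, it strictly blocks $\Pi$ by (F3).

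Suppose $\varphi$ is unsatisfiable and $S$ weakly blocks $\Pi$.

- Suppose $S$ avoids $R_1$. A closed set cannot lie inside $R$, so $S\setminus R$ is nonempty, and it is a solution of $G$. As before, the tail of the return arc gives $|S|\le|A|$. By (†), $S=A$.
- Suppose $S$ meets $R_1$. Then $R_2\subseteq S$, so $|S|>|A|$. Every member of $S\cap A$ must therefore gain a friend, which makes her an OR agent with both successors in $S$. But one of these successors lies in $A$ and is not an OR agent. Hence $S\subseteq B$. Closedness and strong connectivity now give $S=B$.

Both cases contradict (F1). ∎

**Proof of Theorem 3.** The hard cases follow from Theorems 1 and 2 and Proposition 9. The cases $d\le2$, $\Delta\le2$ and $f=0$ are polynomial by [1, Proposition 2]. It remains to treat $p=1$, and $f=1$ with $p$ finite.

If some coalition does not induce a strongly connected graph, then a sink component of it strictly blocks $\Pi$. So assume that all coalitions are strongly connected. If $p=1$, the only closed set is $V(G)$, and nothing blocks.

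Now let $f=1$ and let $p$ be finite. Every coalition of size at least two contains a cycle, so there is at most one such coalition. A largest coalition $A$ therefore has $|A|\ge n-p+1$. Test the $n^{O(p)}$ sets of size at least $|A|$ directly.

A nonempty set $S$ with $|S|<|A|$ blocks, in either sense, exactly when $d_S(v)\ge\max\{\delta(v),1\}$ for all $v\in S$. For each of the $n^{O(p)}$ sets $U$ of size $|A|-1$, repeatedly delete members that violate this inequality in the current set. The remainder is nonempty exactly when $U$ contains a blocking set. ∎

## 6. The running time on planar graphs

**Proof of Theorem 4.** By the sparsification lemma [6], ETH excludes a $2^{o(N)}$ algorithm for 3-CNF formulas of size $N$. The reductions in Sections 3 and 4 produce $n=O(N^2)$ agents. This gives the lower bounds.

For the algorithm, we use Djidjev's separator theorem [3]. It states that in a planar graph with nonnegative vertex costs $c(v)$, one can find in linear time a vertex set of total cost $O\bigl((\sum_v c(v)^2)^{1/2}\bigr)$ whose removal leaves components each containing at most a fixed fraction $\alpha<1$ of the vertices.

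Set $c(v)=\log_2(\deg v+2)$, with degrees taken in the underlying simple graph of $G$. Since $c(v)^4=O(\deg v+1)$, planarity gives $\sum_v c(v)^4=O(n)$. By Cauchy–Schwarz, every vertex set $U$ satisfies

$$\sum_{v\in U}c(v)^2=O\bigl(\sqrt{|U|n}\bigr).$$

So $G[U]$ has a balanced separator of cost $O((|U|n)^{1/4})$.

Apply the theorem recursively to the components. A separator at depth $j$ costs $O(\alpha^{j/4}\sqrt n)$. At each node of the recursion, take as a bag the union of its separator and the separators of its ancestors. This gives a tree decomposition in which every bag $X$ has cost $O(\sqrt n)$, that is,

$$\prod_{v\in X}(\deg v+2)=2^{O(\sqrt n)}.\tag{7}$$

Convert it to a nice tree decomposition with empty root and leaf bags. Every new bag is a subset of an old one, so (7) still holds.

For each $k\in\{1,\dots,n\}$, search for a blocking set $S$ of size $k$ by dynamic programming. A state records:

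- for each agent in the bag, either that she is outside $S$, or her number of friends among the forgotten members of $S$;
- the number of forgotten members of $S$;
- whether some forgotten member is strictly better off.

An introduced agent is either outside $S$ or has counter zero. When a member $v$ is forgotten, all her neighbours are forgotten or in the bag. So $d_S(v)$ is known, and together with $k$ it determines how she compares $S$ with $\Pi(v)$. For CoreV, discard the state unless she is better off. For StrictCoreV, discard it if she is worse off. Otherwise update the size, the flag, and the counters of the members in the bag who regard $v$ as a friend.

At a join node, combine states that agree on membership. Add their counters and sizes, and take the disjunction of their flags.

A blocking set of size $k$ exists exactly when the root has a state with size $k$ and the flag set. By (7), each bag has $2^{O(\sqrt n)}$ states. Each transition takes time polynomial in this number and in $n$, so the total time is $2^{O(\sqrt n)}$. ∎
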